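\documentclass[12pt,reqno]{amsart}
\usepackage{times,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmm}{Main Theorem}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\am}{A^2_\mu}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Toeplitz products]{Products of Toeplitz operators\\ on radial Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be any unitarily invariant measure on $\C^d$ with finite moments and unbounded
support, and let $f$ and $g$ be entire functions, not identically zero. We show that
$T_fT_{\overline g}$ is bounded on the Fock space of $\mu$ if and only if the product of the
Berezin transforms of $|f|^2$ and $|g|^2$ is bounded. Thus Sarason's conjecture is true on
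every radial Fock space. We also show that it is false for a certain smooth, strictly
subharmonic weight on the plane.
\end{abstract}

\maketitle

\section{Introduction}

For $0<R\le\infty$ let $B_R=\{z\in\C^d:|z|<R\}$, so that $B_\infty=\C^d$. By a \emph{radial
measure} on $B_R$ we mean a unitarily invariant positive Borel measure $\mu$ that has finite
moments and is not carried by any smaller ball. Nothing else is assumed. In particular, $\mu$
may be singular, and its support may have arbitrary gaps.

Let $\am$ be the space of holomorphic functions in $L^2(B_R,d\mu)$. When $R=\infty$ we call it
the Fock space of $\mu$. Its reproducing kernel is
$$K(z,\zeta)=\sum_{n=0}^\infty D(n)\frac{\ip z\zeta^n}{\beta(n)},\qquad
\beta(x)=\int|z|^{2x}\,d\mu(z),\quad D(n)=\binom{n+d-1}{d-1}.$$
We write $K_\zeta=K(\cdot,\zeta)$ and $k_\zeta=K_\zeta/\|K_\zeta\|$. For holomorphic $f$ the
Berezin transform of $|f|^2$ is $\widetilde{|f|^2}(z)=\|fk_z\|^2$.

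If $f$ and $g$ are holomorphic, the Toeplitz product $T_fT_{\overline g}$ acts on kernel
functions by
$$T_fT_{\overline g}K_\zeta=\overline{g(\zeta)}\,fK_\zeta.$$
We call it bounded if some bounded operator on $\am$ acts in this way. Sarason \cite{S} asked
when this happens on the Hardy and Bergman spaces of the disk, and he suggested the answer
\begin{equation}
\sup_z\widetilde{|f|^2}(z)\,\widetilde{|g|^2}(z)<\infty.
\label{sar}
\end{equation}
This is known as Sarason's conjecture. On the Hardy space, (\ref{sar}) is sufficient if the
exponent $2$ is raised to $2+\e$ \cite{Zh}. But the conjecture itself is false there \cite{N},
and also on the Bergman space \cite{APR}. On both spaces it holds under the extra assumption
$\inf|fg|>0$; see \cite{CU,SZ}, and \cite{I} for the ball and the Gaussian Fock space.

Fock spaces behave differently. For Gaussian measures, Cho, Park, and Zhu \cite{CPZ} showed that
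$T_fT_{\overline g}$ is bounded exactly when $f=e^q$ and $g=ce^{-q}$ with $q$ linear, and they
asked about more general Fock-type spaces. Bommier-Hato, Youssfi, and Zhu \cite{BYZ} solved the
problem, and proved Sarason's conjecture, for the planar weights $e^{-|z|^{2m}}$, $m\ge1$. Both
proofs rest on a formula or precise asymptotics for the kernel. The case of more general weights
is raised again in \cite{V}.

In this paper we settle the conjecture for all radial measures in all dimensions.

\begin{thmm}
Let $\mu$ be a radial measure on $B_R$, and let $f$ and $g$ be holomorphic on $B_R$, not
identically zero. If $R<\infty$, assume that $\inf|fg|>0$. Then $T_fT_{\overline g}$ is bounded
on $\am$ if and only if {\rm(\ref{sar})} holds. When $fg=1$, the norm of $T_fT_{\overline g}$ is
bounded in terms of $d$ and the supremum in {\rm(\ref{sar})} alone, independently of $\mu$.
\end{thmm}

As a consequence we obtain a Muckenhoupt-type theorem for the Bergman projection of an arbitrary
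radial measure and weights of the form $|f|^2$. General weights on the disk were treated in
\cite{PRW} for a class of kernels with a special integral representation.

The word ``radial'' cannot be omitted, even in one variable. In the last section we construct a
smooth weight $e^{-\varphi}$ with $\Delta\varphi\ge4$ for which neither (\ref{sar}) nor its
$2+\e$ version implies boundedness.

For a general radial measure no adequate kernel estimate is available in advance. The main point
of the proof is that condition (\ref{sar}) supplies one. It forces the moment function $\beta$ to
have no zeros in a region whose height exceeds the angular growth rate of $f$. A contour shift
then reduces the kernel to truncated Hilbert transforms and a positive remainder. We pass to
several variables by integrating over complex lines.

The link between the zeros of $\beta$ and the decay of the kernel was used by Christ \cite{Ch} in
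another problem. Attaching blocks of Taylor coefficients to a sequence of circles is an idea of
Lusky \cite{L}.

\section{Proof of Main Result in One Variable}

In this section and the next we assume that $f=e^q$, $g=e^{-q}$, and
\begin{equation}
\|fk_z\|\le M|f(z)|,\qquad \|gk_z\|\le M|g(z)|,\qquad z\in B_R.
\label{rkt}
\end{equation}
We will show that $T_fT_{\overline g}$ is bounded. Positive constants $c$, $C$, and those implicit
in $\asymp$, depend only on $d$ and $M$, and on a parameter $A$ when one is present.

Let $S$ be the unit sphere with normalized measure $d\xi$. For $s<\log R$ put
$w_s(\xi)=|f(e^s\xi)|^2$ and $w_s(E)=\int_Ew_s\,d\xi$. Since (\ref{rkt}) is symmetric in $f$ and
$g$, every estimate for $w_s$ also holds for $1/w_s$.

The first two lemmas are valid in every dimension. Define
$$m(s)=\max_{n\ge0}\frac{e^{2ns}}{\beta(n)},\qquad p_s(x)=\frac{e^{2xs}}{\beta(x)m(s)},\qquad
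\kappa_s(\theta)=\sum_{n\ge0}p_s(n)e^{in\theta},$$
and $L(s)=\kappa_s(0)\ge1$. The function $\log m$ is convex, and $p_s$ is log-concave on
$[0,\infty)$. Let $N(s)$ be the smallest median of the probability distribution $p_s(n)/L(s)$,
and let $N^*=N+1$. Finally, put
$$a(s,u)=\max_np_s(n)p_u(n)=\frac{m\big(\frac{s+u}2\big)^2}{m(s)m(u)}\le1.$$

Choose $s_0$ so negative that $p_{s_0}(0)=1$ and $L(s_0)\le2$. Since $a(s,u)\to0$ as
$u\to\log R$, we can define $s_0<s_1<\cdots$ by $a(s_j,s_{j+1})=1/e$. Then $s_j\to\log R$ and
$m(s_{j+1})\ge e\,m(s_j)$.

\begin{lem}
Write $L=L(s)$ and $N=N(s)$.
\begin{enumerate}
\item[(a)] If $p_s(\nu)=1$ with $\nu$ an integer, then $p_s(n)\le e^{1-|n-\nu|/(4L)}$.
Moreover, $|\kappa_s(\theta)|\ge L/2$ for $|\theta|\le c/L$, and $1/L(s)$ is a Lipschitz
function of $s$.
\item[(b)] $N(s)$ is nondecreasing and takes every nonnegative integer value. There are integers
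$0\le n_-\le N\le n_+$ with $|n_\pm-N|\ge L/8-1$ such that $p_s\ge c_0$ on $[n_-,n_+]$, where
$c_0>0$ is absolute. In particular, $L\le8N^*$.
\item[(c)] $a(s,u)\le a(s,t)a(t,u)$ for $s\le t\le u$.
\item[(d)] If $s_k\le s\le s_{k+1}$, then $p_s(n)\le e\max(p_{s_k}(n),p_{s_{k+1}}(n))$.
Moreover, $\sum_jp_{s_j}(n)\asymp1$.
\end{enumerate}
\label{mom}
\end{lem}

\begin{proof}
(a) If $k=\lceil eL\rceil$, then $p_s(\nu\pm k)<1/e$, since otherwise $L\ge(k+1)/e$.
Log-concavity gives the first bound. Hence $\sum|n-\nu|p_s(n)\le CL^2$. This gives the bound for
$\kappa_s$, and also $|(\log L)'|\le CL$ almost everywhere.

(b) For fixed $k$, the probability that $n\le k$ decreases continuously from $1$ to $0$ as $s$
increases, and it is strictly increasing in $k$. This proves the first assertion. The integers
$n\ge\max(N,N+L/8-1)$ carry $p_s$-mass at least $3L/8$. By (a), the integers with $p_s(n)<c_0$
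carry mass at most $C\sqrt{c_0}\,L$. So $n_+$ exists if $c_0$ is small, and the same argument
gives $n_-$.

(c) The points $t$ and $(s+u)/2$ lie between $(s+t)/2$ and $(t+u)/2$, and the two pairs have the
same sum. Now use the convexity of $\log m$.

(d) The function $\phi(t)=\log(p_s(n)/p_t(n))$ is convex, vanishes at $s$, and satisfies
$\phi(s_k)+\phi(s_{k+1})-2\phi(\sigma)=1$ at the midpoint $\sigma$. Suppose, say, that
$s\le\sigma$. If $\phi(s_{k+1})>0$, then $2\phi(\sigma)\le\phi(s_{k+1})$, so $\phi(s_k)\le1$. This
proves the inequality. Every $n$ has $p_s(n)=1$ for some $s\ge s_0$, so the sum is at least $1/e$.
The upper bound follows from $p_{s_i}(n)p_{s_j}(n)\le e^{-|i-j|}$, which holds by (c).
\end{proof}

For holomorphic $F$ let $\|F\|_s^2=m(s)^{-1}\int_S|F(e^s\xi)|^2\,d\xi$. Expanding $F$ in
homogeneous polynomials, we obtain
\begin{equation}
\|F\|_s\le\|F\|,\qquad \sum_j\|F\|_{s_j}^2\asymp\|F\|^2.
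\label{norm}
\end{equation}
Lemma~\ref{mom} also gives
\begin{equation}
K(z,z)\asymp m(s)N^*(s)^{d-1}L(s),\qquad |z|=e^s.
\label{diag}
\end{equation}

Put $r(s)=\sup_{t\ge s}1/L(t)$. This function is nonincreasing and Lipschitz, and it tends to $0$
at $\log R$ when $R<\infty$. So there is a constant $c_*\in(0,1)$ such that $s+c_*r(s)<\log R$
and $r(s+c_*r(s))\ge r(s)/2$. Let $\cR$ denote the radial derivative.

\begin{lem}
If $|z|=e^s$ and $\mathbf e$ is a unit vector orthogonal to $z$, then
$$|\cR q(z)|\le C/r(s),\qquad |z|\,|\partial_{\mathbf e}q(z)|\le C\sqrt{N^*(s)}.$$
In particular, $w_u\asymp w_s$ for $s\le u\le s+c_*r(s)$.
\label{bloch}
\end{lem}

\begin{proof}
The Cauchy--Schwarz inequality and Lemma~\ref{mom} show that every $F\in\am$ satisfies
\begin{align*}
|\cR F(z)-\nu F(z)|^2&\le CL(s)^2K(z,z)\|F\|^2,\\
|z|^2|\partial_{\mathbf e}F(z)|^2&\le CN^*(s)K(z,z)\|F\|^2.
\end{align*}
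Apply this to $F=(f/f(z)-1)k_z$, which vanishes at $z$ and has norm at most $2M$. We obtain the
second estimate, and also $|\cR q|\le CL(t)$ on each sphere $|z|=e^t$. The first estimate now
follows from the maximum principle.
\end{proof}

For the rest of this section let $d=1$. We identify $S$ with $[-\pi,\pi]$ and abbreviate
$w_j=w_{s_j}$, $r_j=r(s_j)$, $N_j=N(s_j)$, and $a_{ij}=a(s_i,s_j)$. By Lemma~\ref{bloch}, $w_s$
is comparable to a constant on arcs of length $Ar(s)$, for any fixed $A$.

\begin{lem}
Let $J$ be an arc, and let $|J|$ be its length.
\begin{enumerate}
\item[(a)] If $|J|\ge r(s)$, then $\sum_{s_j\ge s}a(s,s_j)w_j(J)\le Cw_s(J)$. Each term with
$s_j\ge s+c_*r(s)$ is at most $Ce^{-cr(s)L((s+s_j)/2)}w_s(J)$.
\item[(b)] If $|J|\ge r_i$ and $j\ge i$, then $a_{ij}w_j(J)\le Ce^{-c(j-i)}w_i(J)$.
\item[(c)] If $k\ge1$ and $|J|\le Ar_{k-1}$, then $w_k(J)\,w_k^{-1}(J)\le C|J|^2$.
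\end{enumerate}
\label{vert}
\end{lem}

\begin{proof}
(a) By a covering argument we may assume that $|J|=r=r(s)$. The terms with $s_j<s+c_*r$ are
handled by Lemma~\ref{bloch} and Lemma~\ref{mom}(c). For the others put $h=c_*r/2$, $t=s+h$,
$\sigma_j=(s+s_j)/2\ge t$, and $\tau_j=(t+s_j)/2$. By (\ref{rkt}) and (\ref{norm}) at
$z=e^{t+i\alpha}$,
$$\sum_j\frac{a(t,s_j)}{L(t)}\int w_j(\theta)|\kappa_{\tau_j}(\theta-\alpha)|^2\,d\theta
\le Cw_t(\alpha).$$
Integrate over $\alpha\in3J$. Since $L(\tau_j)\ge1/r$, Lemma~\ref{mom}(a) gives
$$\sum_{s_j\ge s+2h}\frac{a(t,s_j)}{rL(t)}\,w_j(J)\le Cw_s(J).$$
Take $n_-$ from Lemma~\ref{mom}(b) at $t$, and $n_+$ from the same lemma at $\sigma_j$. Then
$$\frac{a(t,s_j)}{a(s,s_j)}=\frac{m(s)}{m(t)}\cdot\frac{m(\sigma_j+h/2)^2}{m(\sigma_j)^2}
\ge c_0^3e^{2h(n_+-n_-)}\ge c\,e^{h(L(t)+L(\sigma_j))/4}.$$
Both assertions follow.

(b) Put $b_j=a_{ij}w_j(J)$. For $l\ge i$, part (a) at $s_l$ and Lemma~\ref{mom}(c) give
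$\sum_{j\ge l}b_j\le Cb_l$. Hence these tails decrease geometrically.

(c) This is clear if $|J|\le r_k$. Otherwise choose $s\in[s_{k-1},s_k]$ with
$r(s)=\min(|J|,r_{k-1})$. Since $a(s,s_k)\ge1/e$, part (a) gives
$w_k^{\pm1}(J)\le Cw_s^{\pm1}(J)$, and $w_s$ is comparable to a constant on $J$.
\end{proof}

The next lemma is the key step. Note that $\beta$ is holomorphic in the right half-plane and
satisfies $|\beta(x+it)|\le\beta(x)$ there.

\begin{lem}
There is a constant $L_0>2$ with the following property. If $L=L(s)\ge L_0$, then there is a
number $y=y(s)\ge1$ with $y\asymp L$ such that
\begin{enumerate}
\item[(a)] $|p_s(\lambda)|\le C$ and $|p_s'(\lambda)|\le C/L$ for $|\re\lambda-N(s)|\le1$,
$|\im\lambda|\le y$;
\item[(b)] $\big|\log|f(ze^{i\theta})/f(z)|\big|\le(1-c)y|\theta|+C$ for $|z|\le e^s$ and all real
$\theta$.
\end{enumerate}
\label{zero}
\end{lem}

\begin{proof}
Assume $L\ge40$ and put $b(\lambda)=1/p_s(N+L\lambda)$. By Lemma~\ref{mom}(b), $|b|\le1/c_0$ in
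the strip $|\re\lambda|<1/10$. Hence $|b'|\le C$ for $|\re\lambda|\le1/20$. Since $b(0)\ge1$, we
have $|b|\ge1/2$ on a disk $|\lambda|\le c_1<1/20$.

We will choose first a small $\delta\le c_1/8$, then a large $\ell$, and then
$L_0\ge\max(40,\ell,1/\delta)$. Until they are chosen, constants do not depend on them.

Let $v(\alpha)=\log|f(e^{s+i\alpha})|$. Let $\gamma$ be the largest number such that, for some
$\alpha$ and some choice of sign,
\begin{equation}
\pm(v(\alpha+\theta)-v(\alpha))\ge\gamma L\theta,\qquad0\le\theta\le\ell/L.
\label{rise}
\end{equation}
Since $v$ is periodic and $|v'|\le CL$, we have $0\le\gamma\le C$. Put $y=(\gamma+2\delta)L$.

By the maximality of $\gamma$, the minimum of $\pm v(\alpha)-(\gamma+\delta)L\alpha$ over any
interval is attained within $\ell/L$ of the right endpoint. Therefore
$$|v(\alpha+\theta)-v(\alpha)|\le(\gamma+\delta)L|\theta|+C\ell.$$
This gives (b) for $|z|=e^s$, and the maximum principle gives it for $|z|<e^s$.

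For (a) it suffices to bound $|b|$ from below on the rectangle $|\re\lambda|\le\delta$,
$|\im\lambda|\le\gamma+2\delta$. This has already been done if $\gamma\le c_1/4$, so assume that
$\gamma>c_1/4$. Since $|\kappa_s|$ is even, (\ref{rkt}), (\ref{norm}), and (\ref{rise}) give
$$\int_{|\theta|\le\ell/L}|\kappa_s(\theta)|^2e^{2\gamma L|\theta|}\,d\theta\le CL.$$
So the entire function
$$G(\lambda)=\frac1{2\pi}\int_{|\theta|\le\ell/L}\kappa_s(\theta)e^{-i(N+L\lambda)\theta}\,d\theta$$
satisfies $|G(\lambda)|\le C(\gamma-|\im\lambda|)^{-1/2}$ for $|\im\lambda|<\gamma$.

Summation by parts shows that $|\kappa_s(\theta)|\le C/|\theta|$. By Parseval's identity, the
function $\Phi=bG-1$ therefore satisfies
$$\frac1L\sum_{|n-N|<L/10}\Big|\Phi\Big(\frac{n-N}L\Big)\Big|^2
\le\frac CL\int_{\ell/L<|\theta|\le\pi}|\kappa_s|^2\,d\theta\le\frac C\ell.$$

We claim that $|\Phi(it)|\le1/2$ for $|t|\le\gamma-\delta$, provided that $L\ge\ell$ and $\ell$ is
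large in terms of $\delta$ and $M$. If not, there is a sequence of counterexamples, with varying
$\mu$, $f$, and $s$, along which $\ell\to\infty$ and $\gamma\to\gamma_0>\delta$. The functions
$\Phi$ form a normal family on $|\re\lambda|<1/10$, $|\im\lambda|<\gamma_0$. By the last display,
every limit vanishes on the real axis, and hence identically. This is a contradiction.

It follows that $|b(it)|\ge1/(2|G(it)|)\ge c\sqrt\delta$ for $|t|\le\gamma-\delta$. Every point of
our rectangle is within $4\delta$ of this segment. So $|b|\ge c\sqrt\delta-C\delta$ on the
rectangle, and this is positive for a suitable $\delta$.
\end{proof}

Let $k_0\ge1$ be the first index with $r_{k_0}\le1/L_0$, and let $k_0=\infty$ if there is none.
For $k\ge k_0$ put $Y_k=\inf_{t\ge s_k}y(t)$. This sequence is nondecreasing, and
$Y_k\asymp1/r_k$. By Lemma~\ref{zero}(b),
\begin{equation}
\sqrt{w_k(\alpha+\theta)/w_k(\alpha)}\le Ce^{(1-c)Y_k|\theta|}.
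\label{grow}
\end{equation}
Every real $x\ge N_k-1$ is within $1$ of $N(t)$ for some $t\ge s_k$. Hence
\begin{equation}
|\beta(x+i\tau)|\ge c\beta(x),\quad p_u(x)\le C,\qquad x\ge N_k-1,\ |\tau|\le Y_k,
\label{free}
\end{equation}
for every $u$. For the second inequality we used the fact that $p_u/p_t$ is monotone and is at
most $1/c_0$ at the integers $N(t)\pm1$.

We next fix $i\le j$, and write $Q_k=\sqrt{a_{ki}a_{kj}}$ for $k\le i$.

\begin{lem}
Suppose that $1\le k\le i$, $r_k\le\rho\le\min(\pi,Ar_{k-1})$, and $n$ is an integer. Consider the
kernels $e^{in\theta}/(1-e^{i\theta})$ and $r_k/\theta^2$, restricted to $r_k<|\theta|\le\rho$.
Convolution with either of them maps $L^2(w_i)$ to $L^2(w_j)$ with norm at most
$Ce^{-c(i+j-2k)}/Q_k$.
\label{hilb}
\end{lem}

\begin{proof}
We may take $n=0$. Write $r=r_k$, let $\Theta$ be the first kernel, and let
$$\Psi(\theta)=\Big(\frac r{r^2+\theta^2}+\frac1\rho\Big)1_{|\theta|\le5\rho}.$$
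Then $C\Psi$ dominates the second kernel, and $|\Theta(\theta)-\Theta(\theta')|\le C\Psi(\theta)$
for $|\theta-\theta'|\le4r$.

Divide the circle into equal arcs of length between $r$ and $2r$, and let $\E$ be the operator of
averaging over these arcs. Let $\mathcal M$ be the maximal operator over arcs of length at most
$C\rho$. Then
$$|\Theta*F|+\Psi*|F|\le\E|\Theta*\E F|+C\,\E\mathcal M\E|F|.$$
By Lemma~\ref{vert}(b), the norm of $\E$ is at most $Ce^{-c(i-k)}a_{ki}^{-1/2}$ from $L^2(w_i)$ to
$L^2(w_k)$, and at most $Ce^{-c(j-k)}a_{kj}^{-1/2}$ from $L^2(w_k)$ to $L^2(w_j)$.

It remains to bound $\mathcal M$ and convolution with $\Theta$ on $L^2(w_k)$. Both operators have
range $C\rho$. By Lemma~\ref{vert}(c), the restriction of $w_k$ to an interval of length $C\rho$
extends by reflection to an $A_2$ weight on the line. For such a weight $w$, the maximal operator
and the truncated Hilbert transforms are bounded on $L^2(w)$ in terms of the $A_2$ constant alone
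\cite{HMW}. Since $1/(1-e^{i\theta})$ differs from a multiple of $1/\theta$ by a bounded function,
the proof is complete.
\end{proof}

\begin{thm}
If $d=1$ and {\rm(\ref{rkt})} holds, then $\|T_fT_{\overline g}\|\le C$.
\label{one}
\end{thm}

\begin{proof}
Let $T_{ji}$ be the integral operator from $L^2$ of the circle $|\zeta|=e^{s_i}$ to $L^2$ of the
circle $|z|=e^{s_j}$, with kernel
$$f(z)\overline{g(\zeta)}K(z,\zeta)\big/\sqrt{m(s_i)m(s_j)}.$$
It suffices to prove that
\begin{equation}
\|T_{ji}\|\le Ce^{-c|j-i|}.
\label{block}
\end{equation}
To see this, let $(t_{ln})$ be the coefficients of $f(z)\overline{g(\zeta)}K(z,\zeta)$ with respect
to the orthonormal monomials, and let $d_n=\sum_jp_{s_j}(n)\asymp1$. By (\ref{block}) the block
matrix $(T_{ji})$ is bounded. Testing it on restrictions of polynomials and using (\ref{norm}), we
see that the matrix $(d_lt_{ln}d_n)$ is bounded. Hence so is $(t_{ln})$.

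By the symmetry between $f$ and $g$ we may assume that $i\le j$. Put $\sigma=(s_i+s_j)/2$ and
$\psi=\sqrt{p_{s_i}p_{s_j}}=\sqrt{a_{ij}}\,p_\sigma$. Then $\|T_{ji}\|$ is the norm, from
$L^2(w_i)$ to $L^2(w_j)$, of convolution with
$$\kappa(\theta)=\sum_{n\ge0}\psi(n)e^{in\theta}.$$

We first treat the part of $\kappa$ on $|\theta|\le r_i$. If $i<k_0$, then $r_i\asymp1$ and the
same argument treats all of $\kappa$.

Suppose that $s_j\le s_i+c_*r_i$. Then both weights are comparable to the same constant on arcs of
length $Cr_i$. The sequence $\psi(n)$ has total variation at most $2\sqrt{a_{ij}}$, and the partial
sums of $\sum\sin(n\rho)/n$ are uniformly bounded. So the truncated kernel has Fourier
coefficients of size at most $C\sqrt{a_{ij}}\le Ce^{-(j-i)/2}$, which is what we need.

If instead $s_j>s_i+c_*r_i$, we use $|\kappa|\le\sqrt{a_{ij}}\,L(\sigma)$. The norm is then at most
$$C\sup_{|J|=r_i}r_iL(\sigma)\sqrt{a_{ij}w_j(J)/w_i(J)}.$$
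By the geometric mean of the bounds in Lemma~\ref{vert}(a) and (b), this is at most
$Ce^{-c(j-i)}$.

Now let $i\ge k_0$. The remaining values of $\theta$ are covered by the sets
$$\mathcal D_{k_0}=\{r_{k_0}<|\theta|\le\pi\},\qquad
\mathcal D_k=\{r_k<|\theta|\le r_{k-1}\},\quad k_0<k\le i.$$
We need some estimates for $\psi$. For $k_0\le l\le i$, the quotient $\psi/p_{s_l}$ is a
nondecreasing exponential function. At the point $n_+$ that belongs to $s_l$ it is at most
$Q_l/c_0^2$. So on $(-\infty,N_l+1]$ it is at most $CQ_l$, and its derivative is at most
$CQ_l/L(s_l)$. Together with Lemma~\ref{zero}(a) and (\ref{free}), this gives
\begin{gather}
\psi(x)\le CQ_l\quad\hbox{for }x\le N_l+1,\qquad\psi(x)\le CQ_i\quad\hbox{for all }x,
\label{size}\\
|\psi'(\lambda)|\le CQ_l/L(s_l),\qquad|\re\lambda-N_l|\le1,\ |\im\lambda|\le Y_l.
\label{der}
\end{gather}
In (\ref{size}), $x$ is either a nonnegative integer or a real number with $x\ge N_{k_0}-1$.

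We also need to control the variation of $\psi$ on horizontal lines. Splitting $\mu$ at
$|z|=e^\sigma$, we write $1/\psi=b_++b_-$. Here $b_\pm\ge0$ on the real axis, $b_+$ is increasing,
and $b_-$ is decreasing. In the region (\ref{free}) we have
$$|\psi'(x+i\tau)|\le C\psi(x)^2\big(b_+'(x)-b_-'(x)\big).$$
Since $\psi\le1/b_\pm$ and $\int_0^\infty\min(Q,1/b)^2\,db=2Q$, it follows that
\begin{equation}
\int_I|\psi'(x+i\tau)|\,dx\le C\sup_I\psi
\label{var}
\end{equation}
for every horizontal segment or ray $I+i\tau$ in that region.

Let $\theta\in\mathcal D_k$. By conjugation we may assume that $\theta>0$. Put
$\Delta\psi(\lambda)=\psi(\lambda)-\psi(\lambda-1)$, with $\Delta\psi(0)=\psi(0)$. Summation by
parts and the residue theorem give
$$(1-e^{i\theta})\kappa(\theta)=\sum_{n\le N_k}\Delta\psi(n)e^{in\theta}
+\int_{\partial U}\Delta\psi(\lambda)\frac{e^{i\lambda\theta}}{e^{2\pi i\lambda}-1}\,d\lambda,$$
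where
$$U=\bigcup_{l=k}^i\{\re\lambda\ge N_l+\tfrac12,\ |\im\lambda|\le Y_l\}.$$
The contour shift is allowed by (\ref{free}) and the exponential decay of $\psi(x)$. On
$\partial U$ the fraction is at most $Ce^{-\theta|\im\lambda|}$ in modulus.

By (\ref{der}), the left edge of $U$ contributes at most $CQ_kr_k/\theta$. The vertical segments
between the heights $Y_l$ and $Y_{l+1}$ contribute at most $CQ_{l+1}e^{-Y_l\theta}$. By
(\ref{size}) and (\ref{var}), the horizontal parts at height $\pm Y_l$ contribute at most
$CQ_{l'}e^{-Y_l\theta}$, where $l'=\min(l+1,i)$. Thus on $\mathcal D_k$ we have
$$\Big|\kappa(\theta)-\sum_{n\le N_k}\Delta\psi(n)\frac{e^{in\theta}}{1-e^{i\theta}}\Big|
\le CQ_k\frac{r_k}{\theta^2}+C\sum_{l=k_0}^i\frac{Q_{l'}}{r_l}e^{-Y_l|\theta|}.$$

Since $\psi$ is unimodal, $\sum_{n\le N_k}|\Delta\psi(n)|\le CQ_k$. By Lemma~\ref{hilb}, the sum on
the left and the first term on the right contribute at most $Ce^{-c(i+j-2k)}$ to the norm.

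The last sum does not depend on $k$. To estimate its $l$-th term, divide the circle into equal
arcs of length between $r_l$ and $2r_l$. By Lemma~\ref{vert}(b) and (\ref{grow}), the piece of the
operator from an arc $J$ to an arc $J'$ has norm at most
$$C\frac{Q_{l'}}{r_l}e^{-Y_l\,{\rm dist}(J,J')}\sqrt{w_j(J')\,w_i^{-1}(J)}
\le Ce^{-c(i+j-2l)}e^{-c\,{\rm dist}(J,J')/r_l}.$$
By Schur's test, this term contributes at most $Ce^{-c(i+j-2l)}$. Summing over $k\le i$ and
$l\le i$ proves (\ref{block}).
\end{proof}

\section{Proof of Main Result in Several Variables}

Let $d\ge2$. We write $B(\eta,\tau)=\{\xi\in S:|1-\ip\xi\eta|<\tau\}$. For $\tau\le A$ this ball
has measure $|B(\eta,\tau)|\asymp\tau^d$.

We use the adjacent dyadic systems of \cite{HK}. There are a number $\omega\in(0,1)$ and finitely
many sequences of nested partitions of $S$ into ``cubes'', each beginning with $\{S\}$, with the
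following properties. A cube $Q$ of generation $k$ contains a ball, and lies in a ball, of radius
comparable to $\ell(Q)=\omega^k$. Every ball lies in a cube of comparable size from one of the
systems.

Two points of $B(\eta,\tau)$ can be joined by an arc $\theta\mapsto e^{i\theta}\xi$ of length
$C\tau$, followed by a complex tangential arc of length $C\sqrt\tau$. So Lemma~\ref{bloch} shows
that
\begin{equation}
\mathop{\rm osc}_{B(\eta,\tau)}\log w_s\le C\Big(\frac\tau{r(s)}+\sqrt{\tau N^*(s)}\Big).
\label{osc}
\end{equation}
Recall that $1/r\le L\le8N^*$. We will also use the inequality
\begin{equation}
m(s+h)\ge c_0e^{2hN(s)}m(s),\qquad h\ge0,
\label{mgr}
\end{equation}
which follows from $p_s(N(s))\ge c_0$.

\begin{lem}
Let $\Lambda_s(t)=m(s)/m(s-t)$. For $0<t\le A$ and $\eta\in S$ we have
$$w_s(B(\eta,At))\le Ct^d\Lambda_s(t)^{1-c}\,w_{s-t}(\eta).$$
\label{ball}
\end{lem}

\begin{proof}
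We first fix a radius $s$ and a cube $Q$ with $\ell(Q)\ge1/N^*(s)$. Put $b(u)=w_u(Q)/m(u)$ and
$\sigma_u=(s+u)/2$. We claim that
\begin{equation}
\sum_u\frac{m(\sigma_u)}{m(s)}\,b(u)\le Cb(s),
\label{box}
\end{equation}
where the sum consists either of a single $u\ge s$ or of all $u=s_j\ge s$.

By (\ref{osc}), $w_s$ is comparable to a constant near each subcube of size about $1/N^*(s)$, and
it suffices to treat such a subcube. Write $r=r(s)$. The terms with $u\le s+c_*r$ are handled by
Lemma~\ref{bloch}, because $m(\sigma_u)\le\sqrt{m(s)m(u)}$ and $m(s_j)$ grows geometrically.

For the other terms write $\sigma=\sigma_u$. Since $|1-\lambda^n|\le n|1-\lambda|$ for
$|\lambda|\le1$, we have
$$|K(e^u\xi,e^s\eta)|\ge\tfrac12K(e^\sigma\xi,e^\sigma\xi),\qquad\eta\in B(\xi,c/N^*(\sigma)).$$
Apply (\ref{rkt}) and (\ref{norm}) at $e^s\eta$, and integrate over all $\eta$ within $1/N^*(s)$ of
the subcube. By (\ref{diag}), we obtain $\sum_u\Gamma_ub(u)\le Cw_s(Q)$, where
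$$\Gamma_u=\frac{m(\sigma)^2N^*(\sigma)^{d-2}L(\sigma)^2}{m(s)N^*(s)^{d-1}L(s)}
\ge\frac{c\,m(\sigma)^2}{m(s)\,(rN^*(s))^2}\ge c\,m(\sigma).$$
The last step uses (\ref{mgr}) and $\sigma-s\ge c_*r/2$. This proves (\ref{box}).

The same estimate holds with any larger radius in place of $s$. In particular,
$b(u')\le Cb(u)$ for $u'\ge u\ge s$. Now suppose that $m(u)\ge Xm(s)$. If $[s,u]$ contains at least
$J$ of the points $s_j$, then (\ref{box}) gives $b(u)\le Cb(s)/J$. Otherwise $[s,u]$ has a
subinterval $[s',u']$ with $a(s',u')\ge1/e$ and $m(u')\ge X^{1/J}m(s')$. On it, the one-term case
of (\ref{box}) gives $b(u')\le CX^{-1/(2J)}b(s')$.

Choosing first $J$ and then $X$ large, we get $b(u)\le b(s)/2$ in both cases. By iteration,
\begin{equation}
w_u(Q)\le C\big(m(u)/m(s)\big)^{1-c}w_s(Q),\qquad u\ge s.
\label{imp}
\end{equation}

We return to the statement of the lemma, and write $s'=s-t$ and $\Lambda=\Lambda_s(t)$. If
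$tN^*(s')\le c_*/8$, the result follows from Lemma~\ref{bloch} and (\ref{osc}). Otherwise place
$B(\eta,At)$ in a cube $Q$ with $\ell(Q)\asymp t$ and $\ell(Q)\ge1/N^*(s')$, and apply (\ref{imp})
between $s'$ and $s$. It then suffices to show that the oscillation of $\log w_{s'}$ on $Q$ is at
most $C(1+\sqrt{\log\Lambda})$.

By (\ref{mgr}), $tN^*(s'+t/2)\le C+\log\Lambda$. The mean of the distribution $p_u(n)/L(u)$ is at
most $CN^*(u)$. Its derivative in $u$ is twice the variance, which is at least $cL(u)^2-C$ because
no probability exceeds $1/L(u)$. Integrating over $[s',s'+t/2]$, we find that
$t/r(s')^2\le CN^*(s'+t/2)$. The required bound now follows from (\ref{osc}).
\end{proof}

The following lemma is a variant of a standard fact about sums of adapted functions; compare
\cite{CWW}.

\begin{lem}
Let $Q$ range over the cubes of generations $k_1,\dots,k_2$ in one system. Suppose that $\phi_Q$ is
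supported in $Q$, has mean zero, and satisfies
$$|\phi_Q|\le\lambda_Q,\qquad
|\phi_Q(\xi)-\phi_Q(\xi')|\le\lambda_Q\big(|1-\ip\xi{\xi'}|/\ell(Q)\big)^{1/2}.$$
Suppose also that two weights satisfy $w(Q)\le W(Q)$ and $W(Q)\,W^{-1}(Q)\le A|Q|^2$ on these
cubes. Then
$$\int_S\Big|\sum_Q\phi_Q\Big|^2w\,d\xi\le C\sum_Q\lambda_Q^2W(Q).$$
\label{atom}
\end{lem}

\begin{proof}
Let $\E$ denote averaging over the cubes of generation $k_2$. We use the inequality
$\int|F|^2V\le C\int\sum_k|\Delta_kF|^2V$. It holds for a mean zero function $F$ with martingale
differences $\Delta_kF$ and a dyadic $A_2$ weight $V$ \cite{BL,GW}. We apply it with $V=\E W$ on
each cube of generation $k_1$.

The martingale differences of $\phi_Q$ are supported in $Q$. The one that lies $j\ge0$ generations
below $Q$ is bounded by $C\omega^{j/2}\lambda_Q$. For fixed $j$, the sum over $Q$ of these
differences for $\E\phi_Q$ is constant on the cubes of generation $k_2$. So its norm in $L^2(w)$ is
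at most its norm in $L^2(\E W)$, which is at most
$C\omega^{j/2}(\sum\lambda_Q^2W(Q))^{1/2}$. Summing over $j$, we get the estimate for
$\sum\E\phi_Q$.

Finally, $|\phi_Q-\E\phi_Q|\le C\omega^{(k_2-k)/2}\lambda_Q1_Q$ when $Q$ has generation $k$. These
terms can be summed over $k$ by the triangle inequality.
\end{proof}

Let $\mu_1$ be the image of $\mu$ under $z\mapsto z_1$. It is a radial measure in one variable with
moments $\gamma_n=\beta(n)/D(n)$. Let $X$ be the Hilbert space of functions $V$ on $B_R$ whose
slices $V(\lambda\eta)=\sum V_n(\eta)\lambda^n$ belong to $A^2_{\mu_1}$, with norm
$$\|V\|_X^2=\sum_n\gamma_n\int_S|V_n|^2\,d\eta.$$
Let $P$ be one of the polynomials $P_1(x)=x^d$ and $P_2(x)=xD(x)$, and put $b=(d+1)/2$. For
$V\in X$ write $v=V/f$ and define
$$A_{f,P}V(z)=f(z)\int_S\sum_{n\ge1}P(n)n^{-b}v_n(\eta)\ip z\eta^n\,d\eta.$$

\begin{lem}
The operator $A_{f,P}$ maps $X$ into $\am$ with norm at most $C$.
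\label{syn}
\end{lem}

\begin{proof}
Let $I(u)=\int_S|V(e^u\eta)|^2\,d\eta$. The main step is to show that, for every $s$,
\begin{equation}
\int_S|A_{f,P}V(e^s\xi)|^2\,d\xi\le C\int_0^C\Lambda_s(t)^{1-c}\,t^{d-2}I(s-t)\,dt.
\label{sph}
\end{equation}
Fix $s$ and write $\Lambda=\Lambda_s$. Since $P(0)=0$,
$$\frac{A_{f,P}V}f(e^s\xi)=\frac1{\Gamma(b)}\int_S\int_0^\infty
(P(\cR)v)\big(e^{s-\rho}\ip\xi\eta\eta\big)\rho^{b-1}\,d\rho\,d\eta.$$
The point at which $v$ is evaluated has the form $e^{s-t}\eta'$, where
$t=\rho-\log|\ip\xi\eta|$ and $|1-\ip\xi{\eta'}|\le t$.

Insert a smooth partition of unity $\sum_{k\ge0}\varphi_k(t)$. We take $\varphi_0$ supported in
$[\omega,\infty)$, and for $k\ge1$ we take $\varphi_k$ supported in $[\omega^{k+1},\omega^{k-1}]$,
with $|\varphi_k'|\le C\omega^{-k}$. This writes the left side as $\sum U_k(\xi)$.

Put $\tau=\omega^k$. For a cube $Q$ of size comparable to $\tau$, let $Z(Q)$ be the set of points
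$e^{s-t}\eta$ with $c_1\tau\le t\le C_1\tau$ and $\eta$ in a ball of radius $C_1\tau$ containing
$Q$. Here $c_1$ is small and $C_1$ is large. Let
$$\lambda_Q=\tau^{(d-1)/2}\cdot\big(\hbox{the average of $|v|$ over $Z(Q)$ for }dt\,d\eta\big).$$

For $k\ge1$, apply Cauchy's estimate on each line, in a disk of logarithmic radius $t/2$. The
operator $P(\cR)$ costs a factor $\tau^{-d}$, the integral in $\rho$ gives $\tau^b$, and $\eta$
ranges over a set of measure $O(\tau^{d-1})$. Hence $|U_k|\le C\lambda_Q$ on $Q$. For $k=0$ the
same bound holds with $Q=S$, by Cauchy's estimate on full circles and the fact that $P(0)=0$.

Let $k\ge1$, and let $\widetilde U_k$ be defined like $U_k$ with $P(x)/x$ in place of $P$. Then
$|\widetilde U_k|\le C\tau\lambda_Q$ on $Q$. Since $t$ is invariant under
$\xi\mapsto e^{i\theta}\xi$, we have $U_k=-i\partial_\theta\widetilde U_k$. For the relevant values
of $\eta$,
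$$|\ip\xi\eta-\ip{\xi'}\eta|\le C\big(\tau|1-\ip\xi{\xi'}|\big)^{1/2},\qquad\xi,\xi'\in Q.$$
One more use of Cauchy's estimate shows that $U_k$ and $\widetilde U_k/\tau$ satisfy the H\"older
bound of Lemma~\ref{atom}, with constant $C\lambda_Q$.

Take a smooth partition of unity $\{\chi\}$ on $S$ adapted to boundedly overlapping balls of radius
$\tau$. Then $U_k=\sum_\chi-i\partial_\theta(\chi\widetilde U_k)$. Each term has mean zero. Up to a
constant, it is a function $\phi_Q$ as in Lemma~\ref{atom}, for a cube $Q$ of generation $k-k'$ in
one of the systems. Here $k'$ is a fixed integer and $k>k'$. Each cube is used a bounded number of
times.

We now sort the indices. Call $k>k'$ \emph{regular} if $\lfloor\log\Lambda\rfloor$ is constant on
$I_k=[c_1\omega^k/2,C_1\omega^k]$. Give every $k$ the label
$l=\lfloor\log\Lambda(c_1\omega^k/2)\rfloor$. The regular indices with a given label are
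consecutive, and they form one group. Each of the other indices forms a group by itself. There are
at most $C$ groups with any one label. We claim that every group $\mathcal K$ satisfies
\begin{equation}
\int_S\Big|\sum_{k\in\mathcal K}U_k\Big|^2w_s\,d\xi
\le C\sum_{k\in\mathcal K}\int_{I_k}\Lambda(t)^{1-c}t^{d-2}I(s-t)\,dt.
\label{grp}
\end{equation}

For a single index, this follows from $|U_k|\le C\lambda_Q$, the Cauchy--Schwarz inequality, and
Lemma~\ref{ball}. A regular group may be assumed finite, by Fatou's lemma. Let $l$ be its label and
$k_2$ its largest index, and put $s^*=s-c_1\omega^{k_2}/2$. For the cubes that occur,
Lemma~\ref{ball} gives
$$w_s(Q)\le Ce^{(1-c)l}w_{s^*}(Q),\qquad w_{s^*}^{\pm1}(Q)\le C|Q|\inf_{Z(Q)}|f|^{\pm2}.$$
The first inequality is obtained on the smallest cubes and then summed. The second holds because
$m$ changes by at most a factor $e$ between $s^*$ and the radii in $Z(Q)$. So Lemma~\ref{atom}
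applies with $W=Ce^{(1-c)l}w_{s^*}$, and it gives (\ref{grp}).

Now sum over the groups, using the Cauchy--Schwarz inequality with the weights $e^{cl/2}$. This
proves (\ref{sph}), with a smaller $c$.

By (\ref{norm}) and (\ref{sph}), the lemma reduces to the following inequality for each $n$:
$$\sum_j\int_0^C\Lambda_{s_j}(t)^{-c}\,p_{s_j-t}(n)\,t^{d-2}\,dt\le\frac C{D(n)}.$$
Put $u=s_j-t+ct/2$. By the convexity of $\log m$,
$$p_{s_j-t}(n)=e^{-cnt}p_u(n)\frac{m(u)}{m(s_j-t)}\le e^{-cnt}p_u(n)\Lambda_{s_j}(t)^{c/2}.$$
Lemma~\ref{mom}(d) and the geometric growth of $m(s_j)$ give
$$\Lambda_{s_j}(t)^{-c/2}p_u(n)\le C\sum_{k\le j}e^{-c(j-k)/2}p_{s_k}(n).$$
This also holds for $u<s_0$, where $p_u\le p_{s_0}$. The sum of the right side over $j$ is bounded,
and $\int_0^Ce^{-cnt}t^{d-2}\,dt\le C/D(n)$. This completes the proof.
\end{proof}

We are ready for the Main Theorem, which we state in a slightly more precise form.

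\begin{thm}
Let $\mu$ be a radial measure on $B_R\subset\C^d$.
\begin{enumerate}
\item[(a)] If $fg=1$ and {\rm(\ref{rkt})} holds, then $\|T_fT_{\overline g}\|\le C(d,M)$.
\item[(b)] Suppose that $f$ and $g$ are not identically zero, and that $R=\infty$ or $\inf|fg|>0$.
Then $T_fT_{\overline g}$ is bounded if and only if {\rm(\ref{sar})} holds.
\end{enumerate}
\label{main}
\end{thm}

\begin{proof}
(a) By Theorem~\ref{one} we may assume that $d\ge2$. The restriction of $K$ to a complex line
through the origin is the kernel of $A^2_{\mu_1}$. So restriction to that line is a contraction
from $\am$ to $A^2_{\mu_1}$, and it takes $k_z$ to the normalized kernel whenever $z$ is on the
line. Thus every slice of $f$ satisfies (\ref{rkt}) for $\mu_1$, with the same $M$. By
Theorem~\ref{one}, the Toeplitz products on the slices define an operator $\mathbf T$ on $X$ with
$\|\mathbf T\|\le C$.

Since $P_1(n)P_2(n)n^{-2b}=D(n)$, we have
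\begin{align*}
\ip{A_{f,P_1}\mathbf TA_{g,P_2}^*K_\zeta}{K_z}
&=f(z)\overline{g(\zeta)}\sum_{n\ge1}\frac{D(n)}{\gamma_n}\int_S\ip z\eta^n\ip\eta\zeta^n\,d\eta\\
&=f(z)\overline{g(\zeta)}\big(K(z,\zeta)-K(0,0)\big).
\end{align*}
So $T_fT_{\overline g}$ differs from $A_{f,P_1}\mathbf TA_{g,P_2}^*$ by an operator of rank one,
whose norm is $\|fk_0\|\,\|gk_0\|\le M^2$. Now apply Lemma~\ref{syn} to $f$ and to $g$.

(b) If $T=T_fT_{\overline g}$ is bounded, then $\ip{Tk_z}{k_z}=f(z)\overline{g(z)}$, so $fg$ is
bounded. The same is true under (\ref{sar}), because $|f(z)|\le\|fk_z\|$ and $|g(z)|\le\|gk_z\|$.
When $R=\infty$, Liouville's theorem shows that $fg$ is a nonzero constant. So in all cases we may
assume that $|fg|$ is bounded above and below.

If $T$ is bounded, then (\ref{sar}) follows from
$$|f(z)g(z)|\,\|fk_z\|\,\|gk_z\|=\|Tk_z\|\,\|T^*k_z\|.$$
Conversely, (\ref{sar}) implies (\ref{rkt}) for the pair $f$, $1/f$. Since
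$T=T_fT_{\overline{1/f}}\,T_{fg}^*$, part (a) shows that $T$ is bounded.
\end{proof}

\begin{cor}
Let $\mu$ be a radial measure on $B_R$, and let $f$ be holomorphic and zero-free. The orthogonal
projection $\Pi$ of $L^2(\mu)$ onto $\am$ is bounded on $L^2(|f|^2d\mu)$ if and only if
$\widetilde{|f|^2}\,\widetilde{|f|^{-2}}$ is bounded.
\end{cor}

\begin{proof}
Let $g=1/f$. The weighted norm of $\Pi$ equals the norm on $L^2(\mu)$ of the integral operator
with kernel $f(z)\overline{g(\zeta)}K(z,\zeta)$. That operator is $T_fT_{\overline g}\Pi$.
\end{proof}

\section{Further Remarks}

For a weight $e^{-\varphi}$ on the plane, let $F^2_\varphi$ be the space of entire functions in
$L^2(e^{-\varphi}dA)$. Let $F^2$ be the classical space, with measure
$d\lambda=\pi^{-1}e^{-|z|^2}dA$ and kernels $K^0_z$, $k^0_z$. It was shown in \cite{CPZ} that the
pair $e^{\pm\delta z^2}$ gives an unbounded product on $F^2$. We now change the weight so that this
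unboundedness survives but is invisible to the reproducing kernels.

\begin{thm}
There is a $C^\infty$ function $\varphi$ on $\C$ with $\Delta\varphi\ge4$ that has the following
property. If $p\ge2$ and $0<\delta\le1/(3p)$, then $f=e^{\delta z^2}$, $g=1/f$, and all polynomials
belong to $F^2_\varphi$, and $\widetilde{|f|^p}\,\widetilde{|g|^p}$ is bounded, but
$T_fT_{\overline g}$ is not bounded on $F^2_\varphi$.
\end{thm}

\begin{proof}
We begin with a very dense set of points. Write $\log_j$ for the $j$-fold logarithm. For $k\ge k_0$
let
$$n_k=\lceil k\log k\log_2k\log_3k\rceil,\qquad R_{k_0}=\log_3k_0,\qquad R_{k+1}=R_ke^{1/n_k},$$
so that $R_k\asymp\log_3k$. Let $Z_k$ be the set of roots of $z^{n_k}=R_k^{n_k}$, let
$Z=\bigcup Z_k$, and let $d_k=R_k/n_k$. The disks $D(a,d_k/4)$, $a\in Z_k$, $k\geq k_0$, are
disjoint. For $a\in Z_k$ put
$$\tau_a^2=d_k^2/\sqrt{\log k},\qquad\psi_a(z)=\tau_a/(z-a).$$

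Given a small $\e>0$, choose $k_0$ so large that $\sqrt{\log k}\ge\e^{-1}e^{6R_{k+1}^2}$ for all
$k\ge k_0$. Comparing sums with integrals, we obtain
\begin{equation}
\sum_a\tau_a^2e^{4|a|^2}\le C\e,\qquad
\sup_{b\in Z}\sum_{a\ne b}\tau_a^2e^{4|a|^2}\Big(\log^+\frac1{|a-b|}\Big)^2\le C\e.
\label{small}
\end{equation}
On the other hand, suppose that $R_k\le|z|\le R_{k+1}$ and $k+2\le l\le2k$. Then $Z_l$ has at least
$l-k$ points within $C(l-k)d_k$ of $z$. Summing over $l$, we see that for large $|z|$,
\begin{equation}
\Sigma(z):=\sum_a|\psi_a(z)|^2\ge c\sqrt{\log k}\ge e^{5|z|^2}.
\label{large}
\end{equation}

Next we define the weight. Let $h$ be the convolution of $\log|z|^2$ with a smooth radial
probability density supported in the unit disk, and put $\chi_0=|z|^2e^{-h}$. Then $\chi_0\le1$,
$\chi_0\asymp\min(1,|z|^2)$, and $\chi_0=1$ for $|z|\ge1$. Let $\chi_a(z)=\chi_0((z-a)/t_a)$, where
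$t_a<1$ is chosen so that $\int|\psi_a|^2\chi_a\,d\lambda=1$. This integral is at most
$C\tau_a^2\log(e/t_a)$, so $t_a\le\tau_a^2$. Put
$$\chi=\prod_a\chi_a,\qquad B(z)=\prod_k\big(1-(z/R_k)^{n_k}\big),\qquad
e^{-\varphi}dA=\chi|B|^{-2}\,d\lambda.$$
Then $\varphi$ is smooth and $\Delta\varphi\ge4$.

Suppose that $R_k\le|z|\le R_{k+1}$. The factors of $B$ with index less than $k$ exceed $3/2$ in
modulus, and the product of those with index greater than $k+1$ is bounded below. Hence
$$|B(z)|\ge c(3/2)^{k-k_0}\min\big(1,{\rm dist}(z,Z_k\cup Z_{k+1})\big).$$
Since $\int\chi|z-a|^{-2}d\lambda\le\tau_a^{-2}$, which grows only polynomially in $k$, it follows
that $\int e^{|z|^2/3}e^{-\varphi}dA<\infty$. So $f$, $g$, and all polynomials belong to
$F^2_\varphi$.

Division by $B$ identifies $F^2_\varphi$ with the space $\mathcal H$ of meromorphic functions in
$L^2(\chi\,d\lambda)$ that have at most simple poles, all of them in $Z$. This identification
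preserves Toeplitz products and Berezin transforms. For $x=(F,c)\in F^2\oplus\ell^2(Z)$ put
$$Jx=F+\sum_ac_a\psi_a,\qquad\Omega x=\Big(F\big(\sqrt{3/2}\,\cdot\big),\ (e^{|a|^2}c_a)\Big).$$
The operator $\Omega$ is self-adjoint and $\Omega\ge I$. Let $\|\cdot\|_*$ be the norm of
$L^2(e^{|z|^2/3}\chi\,d\lambda)$. We claim that
\begin{equation}
\big|\|Jx\|^2-\|x\|^2\big|\le C\sqrt\e\,\|\Omega^{-1}x\|^2,\qquad\|Jx\|_*\le C\|\Omega x\|.
\label{gram}
\end{equation}

Indeed, $|F(z)|\le e^{3|z|^2/4}\|\Omega^{-1}x\|$. With inner products taken in $\mathcal H$, this
gives $|\ip F{\psi_a}|\le C\tau_a\|\Omega^{-1}x\|$ and
$$\int|F|^2(1-\chi)\,d\lambda\le C\sum_at_a^2e^{2|a|^2}\|\Omega^{-1}x\|^2.$$
We also have
$$\big|1-\|\psi_a\|^2\big|\le C\tau_a^2,\qquad
|\ip{\psi_a}{\psi_b}|\le C\tau_a\tau_b\Big(1+\log^+\frac1{|a-b|}\Big),\quad a\ne b.$$
The last estimate holds for the inner product of $\|\cdot\|_*$ as well, and
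$\|\psi_a\|_*\le Ce^{|a|^2}$. Now (\ref{gram}) follows from (\ref{small}), if we estimate the
off-diagonal terms in the Hilbert--Schmidt norm.

The map $J$ is onto $\mathcal H$. To see this, let $H\in\mathcal H$ have residues $c_a\tau_a$.
Taking circular means on the disks $D(a,d_k/4)$ gives $\sum|c_a|^2\le C\|H\|^2$. The entire
function $H-\sum c_a\psi_a$ lies in $L^2(\chi\,d\lambda)$. It then lies in $F^2$, by subharmonicity
on the disks $D(a,2t_a)$.

Fix $\e$ small. By (\ref{gram}) and a Neumann series, the operator $G=J^*J$ satisfies
$$G^{-1}=I+\Omega^{-1}E\,\Omega^{-1},\qquad\|E\|\le1.$$
For $z\notin Z$ put $x_z=(K_z^0,(\overline{\psi_a(z)}))$. The reproducing kernel of $\mathcal H$ is
$K_z=JG^{-1}x_z$, and $K(z,z)\asymp\|x_z\|^2\ge\Sigma(z)$.

We now estimate the Berezin transforms. Let $|z|$ be large. Write $x_z=x'+x''$, where $x'$ consists
of the $\ell^2$ coordinates with $|a-z|\le1/|z|$. By (\ref{small}) and (\ref{large}),
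$$\|\Omega x''\|^2+\|\Omega^{-1}x_z\|^2\le Ce^{-|z|^2}\Sigma(z).$$
Hence $\|K_z-Jx'\|_*^2\le Ce^{-|z|^2}\Sigma(z)$. Outside the disk $D(z,2/|z|)$ we also have
$$|Jx'|^2\le\Sigma(z)\,|z|^2\sum_{|a-z|\le1/|z|}\tau_a^2\le Ce^{-|z|^2}\Sigma(z).$$
The function $|f(\zeta)/f(z)|^{\pm p}$ is bounded on that disk, and it is at most
$e^{(|\zeta|^2+|z|^2)/3}$ everywhere. Therefore
$$\int|f/f(z)|^{\pm p}|K_z|^2\chi\,d\lambda\le CK(z,z).$$
For bounded $z$ the same inequality follows from $\|K_z\|_*\le C\|\Omega x_z\|\le C\|x_z\|$. By
Fatou's lemma, the resulting bound for the Berezin transforms extends to $z\in Z$. So
$\widetilde{|f|^p}\,\widetilde{|g|^p}$ is bounded.

Finally, suppose that $T_fT_{\overline g}$ is bounded. Put $v_z=k_z^01_{D(z,1)}$ and
$$y_z^f=\int\overline{f(\zeta)}\,v_z(\zeta)\,x_\zeta\,\chi(\zeta)\,d\lambda(\zeta),$$
and define $y_z^g$ in the same way. Testing the kernel of $T_fT_{\overline g}$ on $v_z$ and
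$v_{z+1}$, we find that $\ip{G^{-1}y_z^g}{y_{z+1}^f}$ is a bounded function of $z$.

Without the factor $\chi$, the first component of $y_z^f$ would equal
$(1-e^{-1})\overline{f(z)}k_z^0$, by the mean value property. The factor $\chi$ changes it by at
most
$$C|f(z)|e^{2\delta|z|}\Big(\sum_{|a-z|\le2}t_a^2\Big)^{1/2}=o(|f(z)|).$$
The $\ell^2$ component has norm at most $C|f(z)|e^{2\delta|z|-(|z|-1)^2/2}=o(|f(z)|)$. The same
statements hold for $g$. Since $\|\Omega^{-1}k_z^0\|\to0$, we conclude that, as $z\to+\infty$ along
the real axis,
$$\ip{G^{-1}y_z^g}{y_{z+1}^f}=e^{\delta(2z+1)}\big((1-e^{-1})^2e^{-1/2}+o(1)\big).$$
This is unbounded, which is a contradiction.
\end{proof}

In this example $\Delta\varphi$ is not bounded above. So it says nothing about the weights with
$\Delta\varphi\asymp1$ that are singled out in \cite{V}.

Two other questions are left open here. Our bound $C(d,M)$ comes from a normal family argument, and
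it would be good to know its true growth in $M$. Also, when $R<\infty$ the assumption $\inf|fg|>0$
cannot simply be dropped, because of \cite{APR}. For which radial measures on the ball does
(\ref{sar}) remain sufficient without it?

\begin{thebibliography}{99}

\bibitem{APR} A. Aleman, S. Pott, and M. C. Reguera, Sarason conjecture on the Bergman space,
\emph{Int. Math. Res. Not.} (2017), no. 14, 4320--4349.

\bibitem{BYZ} H. Bommier-Hato, E. H. Youssfi, and K. Zhu, Sarason's Toeplitz product problem for a
class of Fock spaces, \emph{Bull. Sci. Math.} \textbf{141} (2017), 408--442.

\bibitem{BL} A. Bonami and D. L\'epingle, Fonction maximale et variation quadratique des
martingales en pr\'esence d'un poids, \emph{S\'eminaire de Probabilit\'es XIII}, Lecture Notes in
Math. \textbf{721}, Springer, 1979, 294--306.

\bibitem{CWW} S.-Y. A. Chang, J. M. Wilson, and T. H. Wolff, Some weighted norm inequalities
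concerning the Schr\"odinger operators, \emph{Comment. Math. Helv.} \textbf{60} (1985), 217--246.

\bibitem{CPZ} H. R. Cho, J.-D. Park, and K. Zhu, Products of Toeplitz operators on the Fock space,
\emph{Proc. Amer. Math. Soc.} \textbf{142} (2014), 2483--2489.

\bibitem{Ch} M. Christ, Off-diagonal decay of Bergman kernels: on a conjecture of Zelditch,
arXiv:1308.5644.

\bibitem{CU} D. Cruz-Uribe, The invertibility of the product of unbounded Toeplitz operators,
\emph{Integral Equations Operator Theory} \textbf{20} (1994), 231--237.

\bibitem{GW} R. F. Gundy and R. L. Wheeden, Weighted integral inequalities for the nontangential
maximal function, Lusin area integral, and Walsh--Paley series, \emph{Studia Math.} \textbf{49}
(1974), 107--124.

\bibitem{HMW} R. Hunt, B. Muckenhoupt, and R. Wheeden, Weighted norm inequalities for the conjugate
function and Hilbert transform, \emph{Trans. Amer. Math. Soc.} \textbf{176} (1973), 227--251.

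\bibitem{HK} T. Hyt\"onen and A. Kairema, Systems of dyadic cubes in a doubling metric space,
\emph{Colloq. Math.} \textbf{126} (2012), 1--33.

\bibitem{I} J. Isralowitz, Invertible Toeplitz products, weighted norm inequalities, and $A_p$
weights, arXiv:1109.0306.

\bibitem{L} W. Lusky, On the isomorphism classes of weighted spaces of harmonic and holomorphic
functions, \emph{Studia Math.} \textbf{175} (2006), 19--45.

\bibitem{N} F. Nazarov, A counterexample to Sarason's conjecture, preprint, 1997.

\bibitem{PRW} J. A. Pel\'aez, J. R\"atty\"a, and B. D. Wick, Bergman projection induced by kernel
with integral representation, arXiv:1606.00718.

\bibitem{S} D. Sarason, Products of Toeplitz operators, in \emph{Linear and Complex Analysis
Problem Book 3, Part I}, Lecture Notes in Math. \textbf{1573}, Springer, 1994, 318--319.

\bibitem{SZ} K. Stroethoff and D. Zheng, Invertible Toeplitz products, \emph{J. Funct. Anal.}
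\textbf{195} (2002), 48--70.

\bibitem{V} J. A. Virtanen, On the product formula for Toeplitz and related operators,
arXiv:2205.12345.

\bibitem{Zh} D. Zheng, The distribution function inequality and products of Toeplitz operators and
Hankel operators, \emph{J. Funct. Anal.} \textbf{138} (1996), 477--501.

\end{thebibliography}

\end{document}
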